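\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\I}{\hat{I}}
\newcommand{\PF}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\M}{\mathcal{M}}

\title{Conditionally Invariant Measures for Logistic Maps with Small Holes:\\ A Proof Without Markov Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f(x)=1-ax^2$ be a Misiurewicz map of $[-1,1]$. Using Markov extensions, Demers proved that $f$ with a small hole has an absolutely continuous conditionally invariant measure. The density is dominated by inverse square root spikes along the critical orbit, it is bounded below for suitably placed holes, and the measure tends to the SRB measure as the hole shrinks. We give a short, self-contained proof in which the tower is replaced by one weight function and one induction. The position of the hole matters only for the lower bound. There we weaken the original genericity assumption and supply a necessary condition which was left implicit.
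\end{abstract}

\section{Introduction}

Pick a point of $[-1,1]$ at random, iterate it under a chaotic quadratic map, and discard it the first time it lands in a small prescribed set, the hole. How quickly does its chance of surviving $n$ steps decay? Is there a distribution which the dynamics reproduces once we condition on survival? If so, is it close to the invariant distribution of the map when the hole is small?

Questions of this kind go back to Pianigiani and Yorke \cite{PY}, who answered the existence question for expanding maps with a Markov structure. For expanding maps of the interval, the Markov assumption was later removed by means of bounded variation \cite{BC,LM} and of towers \cite{D1}.

A critical point destroys uniform expansion and makes the densities unbounded. Demers \cite{D2} overcame this for Misiurewicz quadratic maps by building a tower in the sense of Young \cite{Y}, adapted to the hole. The construction involves bound periods, two layers of stopping times and a count of itineraries, after which a fixed point theorem from \cite{D1} is applied on the tower. Bruin, Demers and Melbourne \cite{BDM} and Demers and Todd \cite{DT1} extended the method to Collet--Eckmann maps. Pollicott and Urba\'nski \cite{PU} combined first return maps with spectral perturbation theory. Demers and Todd \cite{DT2} dispensed with conditions on the location of the hole by building a Young tower over a Hofbauer extension. These later works treat more maps and obtain finer conclusions, but each requires an inducing scheme and a spectral analysis of an associated operator.

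In this paper we prove the main result of \cite{D2}, its Theorem 2.3, together with the small hole limit, its Theorem 2.4, by working directly on the interval. The Markov extension through which they were obtained (Theorem 2.2 there) is neither used nor constructed.

The argument rests on two observations about a fixed neighborhood $U$ of the critical point. First, there is an integrable weight $w$, independent of the hole, such that a bound on the surviving densities in $U$ propagates to a bound by a multiple of $w$ everywhere. Second, each endpoint of the hole lies in at most one component of $f^{-k}U$, and that component is exponentially short. The mass on intervals which the hole cut long ago is therefore negligible, and this turns the bound by $w$ back into a bound in $U$. Induction gives both bounds for all time, and the measure is obtained as a weak limit.

Several ingredients are borrowed. The concavity argument in Lemma~\ref{pullbacks} is that of Misiurewicz \cite{Mi}, and the derivative estimate there follows Wang and Young \cite{WY}. Lemma~\ref{avoid} is a classical fact about expanding dynamics. The spikes are familiar from closed systems \cite{No,Ru}, and inequality (\ref{onestep}) is a crude form of \cite[Lemma 11]{Ru}. The weight plays the part of the Lyapunov functions used for quasi-stationary distributions of Markov chains \cite{CV}. Playing expansion against the number of cuts is the principle behind growth lemmas \cite{Ch}, and the averaging in Section~\ref{existence} is in the style of Patterson \cite{Pa}. All the dynamical facts we need are proved below.

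Section~\ref{setting} states the results and compares them with \cite{D2}. Section~\ref{weight section} constructs the weight, Section~\ref{mass section} carries out the induction, and Section~\ref{measure section} deduces the theorems.

\subsection{Conditionally Invariant Measures}
\label{cim}

Let $m$ be Lebesgue measure on $\I=[-1,1]$. Integrals are taken with respect to $m$, and relations between densities hold almost everywhere. Given a hole $H\subset\I$, put $I=\I\setminus H$ and $T=f|(I\cap f^{-1}I)$. An absolutely continuous probability measure $\mu$ is an \emph{absolutely continuous conditionally invariant measure} (a.c.c.i.m.) with eigenvalue $\lambda>0$ if $\mu(T^{-1}A)=\lambda\mu(A)$ for all Borel sets $A$.

The transfer operators of the closed and open systems are
\[
\PF\phi(y)=\sum_{f(x)=y}\frac{\phi(x)}{|f'(x)|},\qquad \PF_H\phi=\PF(1_I\phi).
\]
Let $S_n=\{x\in\I: f^jx\notin H \text{ for } 0\le j<n\}$, so that $S_n=\I$ for $n\le0$. Then
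\begin{equation}
\label{duality}
\int_A\PF_H^n\phi=\int_{S_n\cap f^{-n}A}\phi .
\end{equation}

It is enough to find a probability density $\varphi$ with $\PF_H\varphi=\lambda\varphi$ and $\lambda>0$. Indeed, (\ref{duality}) then gives $\int_I\varphi=\lambda$, so
\begin{equation}
\label{psi}
\psi=\lambda^{-1}1_I\varphi
\end{equation}
is the density of a probability measure $\mu$, and $\mu(T^{-1}A)=\lambda^{-1}\int_{A\cap I}\PF_H\varphi=\lambda\mu(A)$.

\section{Setting and Statement of Results}
\label{setting}

\subsection{The Class of Maps}

Write $c_k=f^k(0)$. We use the class of maps from \cite{D2}, which follows \cite{WY} and contains the Misiurewicz maps.

\begin{definition}
\label{class}
The map $f(x)=1-ax^2$, $0\le a\le2$, belongs to $\M$ if there are $\delta_0,\lambda_0>0$, $M_0\ge1$ and $b_0\in(0,1]$ for which the following hold, where $U_0=(-\delta_0,\delta_0)$.
\begin{enumerate}
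\item[(a)] $|c_k|>2\delta_0$ for all $k\ge1$.
\item[(b)] Suppose $x,\dots,f^{n-1}x\notin U_0$. If $n\ge M_0$, then $|(f^n)'(x)|\ge e^{\lambda_0n}$. If $f^nx\in U_0$, then $|(f^n)'(x)|\ge b_0e^{\lambda_0n}$.
\item[(c)] For each $x\in U_0\setminus\{0\}$ there is $r\ge1$ such that $f^jx\notin U_0$ for $0<j<r$ and $|(f^r)'(x)|\ge b_0^{-1}e^{\lambda_0r/3}$.
\end{enumerate}
\end{definition}

These conditions rule out non-repelling cycles, so $a>1$. The \emph{core} of $f$ is the interval $X=[1-a,1]=f(\I)=f([0,1])$. Every a.c.c.i.m.\ is carried by $X\setminus H$.

Throughout, $f\in\M$ is fixed, and $C$ denotes a positive constant which depends only on $f$ and may change from line to line.

\subsection{Conditions on the Hole}

A hole $H$ is a union of $L\ge1$ open intervals. Our main assumption restricts only its size.
\begin{enumerate}
\item[(B1)] $m(H)\le\eta/\log^2(2L)$.
\end{enumerate}
Here $\eta>0$ depends only on $f$ and is fixed in Proposition~\ref{induction}.

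For the lower bound we need transitivity. Let $G=-H$ be the mirror image of the hole.
\begin{enumerate}
\item[(B2)] Every nondegenerate interval $J\subset\I$ has an image $f^nJ$ containing $X$.
\item[(B3)] $G\subset X$, and $f^iH\cap G=\emptyset$ for $i=0,1,2$.
\end{enumerate}

\subsection{Statement of Results}

\begin{theorem}
\label{main}
If $H$ satisfies (B1), then $T$ has an a.c.c.i.m.\ $\mu_H$ whose density satisfies
\begin{equation}
\label{shape}
\psi(x)\le C\sum_{k=1}^\infty\frac{e^{-\lambda_0k/3}}{\sqrt{|x-c_k|}} .
\end{equation}
Its eigenvalue gives the escape rate of Lebesgue measure:
\[
\lambda=\lim_{n\to\infty}m(S_n)^{1/n}\ge1-C\sqrt{m(H)} .
\]
\end{theorem}

\begin{theorem}
\label{lower}
Assume (B2). There are $h,c>0$, depending only on $f$ and $L$, such that if $m(H)\le h$ and (B3) holds, then $\psi\ge c$ on $X\setminus H$ and $\lambda\le1-c\,m(H\cap X)$.
\end{theorem}

\begin{theorem}
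\label{limit}
Let $H_s$ be holes satisfying (B1) with $m(H_s)\to0$ as $s\to0$. Then $\mu_{H_s}(A)\to\nu(A)$ for every Borel set $A$, where $\nu$ is the unique absolutely continuous invariant probability measure of $f$.
\end{theorem}

These statements contain Theorems 2.3 and 2.4 of \cite{D2}, apart from one case in which the lower bound asserted there is false. We compare them point by point.

\medskip\noindent
\emph{Size of the hole.} In \cite{D2} the hole stays away from the critical orbit (A1), its components are separated (A2), and its measure is below a threshold (A3). The threshold is built from constants of the tower. It tends to zero with a scale $\delta$, which is taken sufficiently small after the constants in (A1) and (A2) are fixed. Condition (A2) bounds the number of components which meet $X$, and the other components can be ignored. So for small $\delta$, (A2) and (A3) imply both (B1) and $m(H)\le h$. Neither paper evaluates its thresholds numerically. We do not need (A1).

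\medskip\noindent
\emph{Shape of the density.} The conclusion in \cite{D2}, where $e^{\lambda_0}=1.9$, is that $\psi=\rho_1+\rho_2$ with $\rho_1$ of bounded variation and $\rho_2$ at most a constant times the series in (\ref{shape}). This is equivalent to a bound of the form (\ref{shape}). In one direction take $\rho_1=0$. In the other, $\rho_1$ is bounded and is absorbed by the first term of the series.

\medskip\noindent
\emph{Lower bound.} Condition (A4) of \cite{D2} presupposes (B2). For a certain covering time $n_0\ge2$, it requires $f^iH\cap G=\emptyset$ for $0\le i\le n_0$ and $f^iH\cap H=\emptyset$ for $1\le i\le n_0$. This implies (B3), except for the inclusion $G\subset X$, which is used tacitly in the proof of \cite[Lemma 5.2]{D2}.

That inclusion is necessary. If it fails, then $H$ contains an interval $J\subset(a-1,1)$, and $f^{-1}(fJ)=J\cup(-J)$ is disjoint from $X\setminus H$. Hence every a.c.c.i.m.\ vanishes on $fJ$, although $fJ\subset X\setminus H$ by (A4). When $a<2$, a small hole around a typical point of $(a-1,1)$ is an example satisfying (A1)--(A4).

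\subsection{Pullbacks of a Critical Neighborhood}

Let $U=(-\frac32\delta_0,\frac32\delta_0)$, and let $\W_n$ be the set of components of $f^{-n}U$.

\begin{lemma}
\label{pullbacks}
There is $D\ge1$ such that for all $n\ge0$ and $W\in\W_n$,
\begin{enumerate}
\item[(a)] $f^n:W\to U$ is a diffeomorphism, and $f^jW\in\W_{n-j}$ for $0\le j\le n$;
\item[(b)] $D^{-1}|W|\le|(f^n)'(x)|^{-1}\le D|W|$ for $x\in W$;
\item[(c)] $|W|\le Ce^{-\lambda_0n/3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $n\ge1$. Since $f(\pm1)=c_2$, the map $f^n$ sends the endpoints of each of its maximal intervals of monotonicity into $\{c_k\}_{k\ge1}$. The image of such an interval therefore either contains $(-2\delta_0,2\delta_0)$ or misses it. This proves (a), and shows that the inverse $g:U\to W$ extends to $(-2\delta_0,2\delta_0)$.

The Schwarzian derivative of $f^n$ is negative, so the Schwarzian derivative $Sg$ is positive. Thus $u=|g'|^{-1/2}$ is concave, because $u''=-\frac12(Sg)u$. A positive concave function on $(-2\delta_0,2\delta_0)$ varies by at most a factor $7$ on $U$. As the average of $|g'|$ over $U$ is $|W|/|U|$, this gives (b).

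For (c), let $x=g(0)$ and cut the orbit $x,\dots,f^nx$ at its visits to $U_0$. By Definition~\ref{class}(a), only the last visit is at $0$. The initial stretch, of length $t\ge0$, has derivative at least $b_0e^{\lambda_0t}$. A stretch of length $t$ between consecutive visits has derivative at least $b_0^{-1}e^{\lambda_0r/3}\cdot b_0e^{\lambda_0(t-r)}\ge e^{\lambda_0t/3}$. So $|(f^n)'(x)|\ge b_0e^{\lambda_0n/3}$, and (c) follows from (b).
\end{proof}

\section{Construction of the Weight}
\label{weight section}

The hole plays no part in this section. Define
\[
\Q\phi=\PF(1_{\I\setminus U}\,\phi),\qquad s_k(x)=|x-c_k|^{-1/2}.
\]

\begin{proposition}
\label{weight}
There are constants $\tau\in(1,e^{\lambda_0/6}]$ and $C_1>0$ and a function $w\ge1$ on $\I$ such that
\begin{enumerate}
\item[(a)] $\Q w+\PF1_U\le\tau^{-1}w$;
\item[(b)] $w\le C\sum_{k\ge1}e^{-\lambda_0k/3}s_k$;
\item[(c)] $w$ is bounded on $U$, and $\int_Aw\le C_1\sqrt{m(A)}$ for every Borel set $A$.
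\end{enumerate}
\end{proposition}

The weight will be a sum of the functions $\tau^n\Q^ns_1$. To estimate it we apply $\Q$ first to constants and then to spikes.

\subsection{Orbits Which Avoid $U$}

Let $\Lambda_n=\{x:f^jx\notin U_0\text{ for }0\le j<n\}$ and $\Lambda=\bigcap_n\Lambda_n$. Since $|f'|\ge2a\delta_0$ off $U_0$, Definition~\ref{class}(b) provides $b>0$ such that
\begin{equation}
\label{expansion}
|(f^n)'|\ge be^{\lambda_0n}\quad\text{on }\Lambda_n,\text{ for all }n\ge0.
\end{equation}

\begin{lemma}
\label{avoid}
There is $\theta\in(0,1)$ such that $\|\Q^n1\|_\infty\le C\theta^n$ for all $n\ge0$.
\end{lemma}

\begin{proof}
The number $\|\Q^n1\|_\infty$ is the norm of $\Q^n$ on $L^\infty$. By submultiplicativity, it suffices to show that it tends to zero.

Suppose $n\ge1$ and $x,\dots,f^{n-1}x\notin U$, and let $Z$ be the component of $\Lambda_n$ containing $x$. Then $f^n$ is monotone on $Z$, and (\ref{expansion}) gives
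\[
2\ge|f^nZ|\ge be^{\lambda_0(n-j)}|f^jZ|\qquad(0\le j\le n).
\]
So $\sum_j|f^jZ|\le C$. Since $\log|f'|$ is Lipschitz off $U_0$, it follows that $|(f^n)'|\le C|(f^n)'(x)|$ on $Z$. Moreover, the endpoint of $Z$ nearer to $0$ is sent to $\pm\delta_0$ by some $f^j$ with $j<n$, while $|f^jx|\ge\frac32\delta_0$. Hence $|f^nZ|\ge b\delta_0/2$.

The set $\Lambda$ is closed, and by (\ref{expansion}) it contains no interval. By compactness, $m(J\setminus\Lambda)$ is bounded away from zero over all intervals $J\subset\I$ of length $b\delta_0/2$. Therefore
\[
C^{-1}\le m(f^nZ\setminus\Lambda)=\int_{Z\setminus\Lambda}|(f^n)'|\le C\,|(f^n)'(x)|\,m(Z\setminus\Lambda).
\]
Now $\Q^n1(y)$ is the sum of $|(f^n)'(x)|^{-1}$ over all such points $x$ in $f^{-n}(y)$, and these lie in distinct components $Z$. Thus $\|\Q^n1\|_\infty\le C\,m(\Lambda_n\setminus\Lambda)\to0$.
\end{proof}

\subsection{Following the Spikes}

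\begin{proof}[Proof of Proposition~\ref{weight}]
We claim that for all $k\ge1$,
\begin{equation}
\label{onestep}
\Q s_k\le|f'(c_k)|^{-1/2}s_{k+1}+C .
\end{equation}
The left side vanishes except at points $y=f(x)$ with $\frac32\delta_0\le x\le1$. Put $v=|c_k|\in(2\delta_0,1]$, so that $|y-c_{k+1}|=a|x-v|(x+v)$. Then
\[
\Q s_k(y)=\frac{|x-v|^{-1/2}}{2ax}+\frac{(x+v)^{-1/2}}{2ax},
\qquad
|f'(c_k)|^{-1/2}s_{k+1}(y)=\frac{|x-v|^{-1/2}}{a\sqrt{2v(x+v)}} .
\]
The two coefficients of $|x-v|^{-1/2}$ agree at $x=v$ and are Lipschitz in $x$, uniformly in $v$. The remaining term is bounded. This proves (\ref{onestep}).

Let $d_k=|(f^{k-1})'(c_1)|^{-1/2}$. As $c_1\in\Lambda$, (\ref{expansion}) gives $d_k\le Ce^{-\lambda_0k/2}$. Iterating (\ref{onestep}), we obtain
\[
\Q^ns_1\le d_{n+1}s_{n+1}+C\sum_{k=1}^nd_k\,\Q^{n-k}1 .
\]
Choose $\tau>1$ with $\tau\theta<1$ and $\tau\le\min\{2,e^{\lambda_0/6}\}$, and set
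\[
w=2\sum_{n\ge0}\tau^n\Q^ns_1 .
\]
Then $w\ge2s_1\ge1$. Since $\PF1_U(y)\le(a(1-y))^{-1/2}\le s_1(y)$, we have
\[
w=2s_1+\tau\Q w\ge\tau(\PF1_U+\Q w),
\]
which is (a). By Lemma~\ref{avoid},
\[
w\le2\sum_{k\ge1}\tau^{k-1}d_ks_k+C\sum_{k\ge1}\tau^kd_k\sum_{j\ge0}(\tau\theta)^j .
\]
Here $\tau^kd_k\le Ce^{-\lambda_0k/3}$, so the last term is a finite constant and is at most $Cs_1$. This is (b). Part (c) follows from (b), because $s_k\le\sqrt{2/\delta_0}$ on $U$ and $\int_As_k\le\sqrt{8\,m(A)}$.
\end{proof}

\section{Estimating the Surviving Mass}
\label{mass section}

We now introduce the hole and study
\[
\phi_n=\PF_H^n1,\qquad p_n=m(S_n).
\]
For $n\ge0$ we have $\int\phi_n=p_n$. Our aim is to bound $\phi_n/p_n$ uniformly in $n$.

\subsection{Intervals Cut by the Hole}

Let $B_k$ be the union of the elements of $\W_k$ which contain an endpoint of $H$. There are at most $2L$ of these, so Lemma~\ref{pullbacks}(c) gives
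\begin{equation}
\label{Bk}
m(B_k)\le CLe^{-\lambda_0k/3}.
\end{equation}
For $n,N\ge0$ put
\[
R_{n,N}=\sum_{N<k\le n}\int_{B_k}\phi_{n-k},\qquad E_N=\bigcup_{k=1}^Nf^kH .
\]

\begin{lemma}
\label{cut}
For all $n,N\ge0$,
\begin{align}
\phi_n&\le D\,(p_{n-N}+R_{n,N})&&\text{on }U,\label{above}\\
\phi_n&\ge D^{-1}\Big(\int_U\phi_n-R_{n,N}\Big)&&\text{on }U\setminus E_N.\label{below}
\end{align}
\end{lemma}

\begin{proof}
Call $W\in\W_n$ \emph{intact} if $W\subset S_{n-N}$, and \emph{cut} if it meets $S_n$ but is not intact.

Suppose $W$ is cut, and let $j<n-N$ be the first time at which $f^jW$ meets $H$. Then $W\subset S_j$. Since $W$ meets $S_n$, the interval $f^jW\in\W_{n-j}$ also meets $I$, so it contains an endpoint of $H$. Thus $W\subset S_j\cap f^{-j}B_{n-j}$. By (\ref{duality}), the cut intervals have total length at most $R_{n,N}$.

Let $\ell$ be the total length of the intact intervals. They lie in $S_{n-N}$, and together with the cut intervals they cover $S_n\cap f^{-n}U$. Hence
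\[
\int_U\phi_n-R_{n,N}\le\ell\le p_{n-N}.
\]
A point $y\in U$ has exactly one preimage $x$ under $f^n$ in each $W\in\W_n$, and $\phi_n(y)$ is the sum of $|(f^n)'(x)|^{-1}$ over those preimages which lie in $S_n$. Only intact and cut intervals contribute, so Lemma~\ref{pullbacks}(b) gives $\phi_n(y)\le D(\ell+R_{n,N})$. If $y\notin E_N$, then no preimage $x$ has $f^jx\in H$ with $n-N\le j<n$. In that case every intact interval contributes, and $\phi_n(y)\ge D^{-1}\ell$.
\end{proof}

\subsection{The Induction}

Set $M=3D$ and $\kappa=1-C_1M\sqrt{m(H)}$. We take $\eta$ small enough that (B1) implies $\kappa\ge\tau^{-1/2}$.

\begin{proposition}
\label{induction}
There are $\eta,C_2>0$, depending only on $f$, such that under (B1) the following hold for all $n\ge0$.
\begin{enumerate}
\item[(a)] $\phi_n\le Mp_n$ on $U$, and $\phi_n\le Mp_nw$ on $\I$.
\item[(b)] $p_{n+1}\ge\kappa p_n$.
\item[(c)] $R_{n,N}\le C_2\sqrt L\,e^{-\lambda_0N/12}\,p_n$ for all $N\ge0$.
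\end{enumerate}
\end{proposition}

\begin{proof}
We prove (a) by induction and obtain (b) and (c) along the way. For $n=0$, (a) and (c) are trivial. Let $n\ge1$ and assume (a) at all times $j<n$. For these $j$, Proposition~\ref{weight}(c) gives
\[
p_{j+1}=p_j-\int_H\phi_j\ge\kappa p_j,
\]
which is (b). Consequently $p_{n-k}\le\kappa^{-k}p_n\le e^{\lambda_0k/12}p_n$ for all $k\ge0$. By Proposition~\ref{weight}(c) again and (\ref{Bk}),
\[
R_{n,N}\le\sum_{N<k\le n}C_1Mp_{n-k}\sqrt{m(B_k)}
\le C\sqrt L\,p_n\sum_{k>N}e^{\lambda_0k/12}e^{-\lambda_0k/6}.
\]
This is (c) at time $n$, with $C_2$ independent of $n$ and $\eta$.

Let $N\ge0$ be the least integer with $C_2\sqrt L\,e^{-\lambda_0N/12}\le1$. Then $N\le C\log(2L)$, so (B1) gives $N(1-\kappa)\le C\sqrt\eta$. Fix $\eta$ so that this is at most $\frac12$. Then $\kappa^N\ge\frac12$, so $p_{n-N}\le2p_n$, and (\ref{above}) yields
\[
\phi_n\le D(2p_n+p_n)=Mp_n\quad\text{on }U.
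\]
Finally, by (a) at time $n-1$ and Proposition~\ref{weight}(a),
\[
\phi_n\le\PF\phi_{n-1}\le Mp_{n-1}(\Q w+\PF1_U)\le M\tau^{-1}p_{n-1}w\le Mp_nw .\qedhere
\]
\end{proof}

\section{The a.c.c.i.m.\ and Its Properties}
\label{measure section}

We use two standard facts from analysis. If $g\in L^1$, then $\{\phi:0\le\phi\le g\}$ is weakly sequentially compact in $L^1$ (Dunford--Pettis). If a positive sequence satisfies $u_{n+j}\le u_nu_j$, then $u_n^{1/n}$ converges to $\inf_{n\ge1}u_n^{1/n}$ (Fekete).

\subsection{Existence and Shape of the Density}
\label{existence}

\begin{proof}[Proof of Theorem~\ref{main}]
We first show that the escape rate exists. Let $q_n=\int_{S_n}w$. Since $w$ is bounded on $U$,
\[
\PF_Hw\le\Q w+C\PF_H1\le\tau^{-1}w+C\PF_H1 .
\]
Integrating over $S_n$ gives $q_{n+1}\le\tau^{-1}q_n+Cp_{n+1}$. As $p_{n+1}\ge\tau^{-1/2}p_n$, it follows that $q_{n+1}/p_{n+1}\le\tau^{-1/2}q_n/p_n+C$, so $q_n\le Cp_n$. By Proposition~\ref{induction}(a), there is then a constant $C_3$ with
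\[
p_{n+j}=\int_{S_j}\phi_n\le Mp_nq_j\le C_3p_np_j .
\]
Fekete's lemma, applied to $C_3p_n$, shows that $\lambda=\lim p_n^{1/n}$ exists and that $C_3p_n\ge\lambda^n$. Also $\kappa\le\lambda\le1$ by Proposition~\ref{induction}(b).

The series $\Pi(z)=\sum_{n\ge0}p_nz^n$ therefore converges for $0<z<1/\lambda$ and tends to infinity as $z\uparrow1/\lambda$. The probability densities
\[
\varphi_z=\frac1{\Pi(z)}\sum_{n\ge0}z^n\phi_n
\]
satisfy $\varphi_z\le Mw$ and $z\PF_H\varphi_z=\varphi_z-1/\Pi(z)$. Let $\varphi$ be a weak limit of $\varphi_z$ along a sequence $z\uparrow1/\lambda$. The operator $\PF_H$ is bounded on $L^1$, hence weakly continuous, so
\[
\PF_H\varphi=\lambda\varphi,\qquad\int\varphi=1,\qquad0\le\varphi\le Mw .
\]
Now (\ref{psi}) defines the density of an a.c.c.i.m.\ $\mu_H$ with eigenvalue $\lambda$. Since $\lambda\ge\tau^{-1/2}$, Proposition~\ref{weight}(b) gives (\ref{shape}).
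\end{proof}

\subsection{Lower Bound for the Density}

Inequality (\ref{below}) will bound $\varphi$ from below outside a fixed number of short intervals. To reach the remaining points, we show that each has too many surviving preimages for these intervals to contain them all.

\begin{lemma}
\label{branching}
Assume (B2) and (B3). For each $j\ge1$, every $y\in X\setminus\{c_k\}_{k\ge1}$ has at least $2^j$ preimages under $f^{4j}$ in $X\cap S_{4j}$.
\end{lemma}

\begin{proof}
Preimages of $y$ are again off the critical orbit, so it is enough to treat $j=1$. We use two facts about an arbitrary $y\in X\setminus\{c_k\}_{k\ge1}$. Let $y^*\in(0,1)$ be its positive preimage.

(i) \emph{$y$ has a preimage in $X\setminus H$.} Indeed, if $y^*\in H$, then $-y^*\in G\subset X\setminus H$.

(ii) \emph{$y$ has two preimages in $X$ under $f^2$.} Let $\alpha\in(0,1)$ be the positive fixed point. Then $-\alpha\in X$, since otherwise $f$ would interchange $[1-a,\alpha]$ and $[\alpha,1]$, contrary to (B2). So each point of $[\alpha,1)$ has two preimages in $X$. One of $y$ and $y^*$ lies in $[\alpha,1)$, and $f(X)=X$, which gives (ii).

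By (i), it suffices to find two preimages of $y$ under $f^n$ in $X\cap S_n$ for some $n\le4$. If both points given by (ii) lie in $S_2$, take $n=2$. Otherwise, follow one of the two orbits backward from $y$ to its first point $x\in H$, with $f^ix=y$ and $i\in\{1,2\}$. Then $-x\in X\cap S_i$ and $f^i(-x)=y$. Since $-x\in G$, it is not in $fH\cup f^2H$. So the two preimages of $-x$ given by (ii) lie in $S_2$, and we take $n=i+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
We take $h$ small enough that (B1) holds. Images and preimages of null sets under $f$ are null. We may therefore discard a completely invariant null set containing the critical orbit and argue pointwise. From $\PF_H^n\varphi=\lambda^n\varphi\le\varphi$ and $|f'|\le4$ we have
\begin{equation}
\label{spread}
\varphi(f^nx)\ge4^{-n}\varphi(x)\qquad\text{for }x\in S_n .
\end{equation}

\emph{Step 1: mass in $U$.} A point of $S_n$ either avoids $U$ at all times $k<n$ or lies in some $S_k\cap f^{-k}U$ with $k<n$. Using (\ref{duality}), $\varphi\le Mw$ and $\Q w\le\tau^{-1}w$, we get
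\[
\tau^{-n/2}\le\lambda^n=\int_{S_n}\varphi\le\int\Q^n\varphi+\sum_{k=0}^{n-1}\lambda^k\int_U\varphi\le C\tau^{-n}+n\int_U\varphi .
\]
Fixing a large $n$, we obtain $\int_U\varphi\ge2\beta$, where $\beta>0$ depends only on $f$.

\emph{Step 2: away from the first images of the hole.} Choose $N$, depending on $f$ and $L$, so that Proposition~\ref{induction}(c) gives $R_{n,N}\le\beta p_n$ for all $n$. Multiply (\ref{below}) by $z^n/\Pi(z)$, sum over $n$ and pass to the weak limit. The result is
\[
\varphi\ge D^{-1}\Big(\int_U\varphi-\beta\Big)\ge\beta/D\qquad\text{on }U\setminus E_N .
\]
By (B2) there is $n_1$ with $f^{n_1}U\supset X$. Put $N'=N+n_1$. Each $y\in X\setminus E_{N'}$ equals $f^{n_1}x$ for some $x\in U$, and necessarily $x\in S_{n_1}\setminus E_N$. By (\ref{spread}),
\[
\varphi\ge4^{-n_1}\beta/D\qquad\text{on }X\setminus E_{N'} .
\]

\emph{Step 3: the whole core.} The set $E_{N'}$ is a union of $LN'$ intervals of length at most $4^{N'}h$. Fix $j$ with $2^j>2LN'$. Then take $h$ so small that an interval of length $4^{N'}h$ contains at most one critical point of $f^{4j}$. On such an interval $f^{4j}$ is at most two-to-one, so $E_{N'}$ contains at most $2LN'$ preimages of any point. By Lemma~\ref{branching}, each $y\in X$ has a preimage under $f^{4j}$ in $(X\cap S_{4j})\setminus E_{N'}$. Step 2 and (\ref{spread}) now give
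\[
\varphi\ge c:=4^{-4j-n_1}\beta/D\qquad\text{on }X .
\]
The theorem follows, because $\psi\ge\varphi$ on $I$ and $1-\lambda=\int_H\varphi$.
\end{proof}

\subsection{The Small Hole Limit}

\begin{proof}[Proof of Theorem~\ref{limit}]
Let $\psi_s$ and $\lambda_s$ be the density and eigenvalue of $\mu_{H_s}$. By (\ref{shape}), all the $\psi_s$ lie below one integrable function $g$. Conditional invariance says that $\PF\psi_s=\lambda_s\psi_s+1_{H_s}\PF\psi_s$, and so $1-\lambda_s=\int_{H_s}\PF\psi_s$. Hence
\[
\|\PF\psi_s-\psi_s\|_{L^1}\le2\int_{H_s}\PF g\longrightarrow0 .
\]
Every sequence $s\to0$ thus has a subsequence along which $\psi_s$ converges weakly in $L^1$ to an invariant probability density. Since there is only one such density, the whole family converges to it.

Uniqueness is classical \cite{Mi}, and we recall the argument. By Lemma~\ref{avoid}, almost every orbit enters $U$, and hence almost every orbit does so infinitely often. Let $A$ be a set of positive measure which is forward invariant up to a null set, and let $x$ be a density point of $A$ with infinitely many visits to $U$. The corresponding intervals $W\in\W_n$ around $x$ shrink to $x$, and Lemma~\ref{pullbacks}(b) gives
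\[
m(U\setminus A)\le D\,\frac{m(W\setminus A)}{|W|}\longrightarrow0 .
\]
So no two such sets $A$ are disjoint. If there were two invariant probability densities, the positive and negative parts of their difference would both be fixed by $\PF$. The sets on which these parts are nonzero would then be two disjoint sets of this kind.
\end{proof}

\begin{thebibliography}{BDM}

\bibitem[BC]{BC} H. van den Bedem and N. Chernov, \emph{Expanding maps of an interval with holes}, Ergodic Theory Dynam. Systems \textbf{22} (2002), 637--654.

\bibitem[BDM]{BDM} H. Bruin, M. Demers and I. Melbourne, \emph{Existence and convergence properties of physical measures for certain dynamical systems with holes}, Ergodic Theory Dynam. Systems \textbf{30} (2010), 687--728.

\bibitem[CV]{CV} N. Champagnat and D. Villemonais, \emph{General criteria for the study of quasi-stationarity}, Electron. J. Probab. \textbf{28} (2023); arXiv:1712.08092.

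\bibitem[Ch]{Ch} N. Chernov, \emph{Decay of correlations and dispersing billiards}, J. Stat. Phys. \textbf{94} (1999), 513--556.

\bibitem[D1]{D1} M. Demers, \emph{Markov extensions for dynamical systems with holes: an application to expanding maps of the interval}, Israel J. Math. \textbf{146} (2005), 189--221.

\bibitem[D2]{D2} M. Demers, \emph{Markov extensions and conditionally invariant measures for certain logistic maps with small holes}, Ergodic Theory Dynam. Systems \textbf{25} (2005), 1139--1171. Statements and numbering refer to arXiv:math/0404256.

\bibitem[DT1]{DT1} M. Demers and M. Todd, \emph{Equilibrium states, pressure and escape for multimodal maps with holes}, Israel J. Math. \textbf{221} (2017), 367--424.

\bibitem[DT2]{DT2} M. Demers and M. Todd, \emph{Asymptotic escape rates and limiting distributions for multimodal maps}, Ergodic Theory Dynam. Systems \textbf{41} (2021), 1656--1705.

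\bibitem[LM]{LM} C. Liverani and V. Maume-Deschamps, \emph{Lasota--Yorke maps with holes: conditionally invariant probability measures and invariant probability measures on the survivor set}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{39} (2003), 385--412.

\bibitem[Mi]{Mi} M. Misiurewicz, \emph{Absolutely continuous measures for certain maps of an interval}, Publ. Math. IH\'ES \textbf{53} (1981), 17--51.

\bibitem[No]{No} T. Nowicki, \emph{Some dynamical properties of S-unimodal maps}, Fund. Math. \textbf{142} (1993), 45--57.

\bibitem[Pa]{Pa} S. J. Patterson, \emph{The limit set of a Fuchsian group}, Acta Math. \textbf{136} (1976), 241--273.

\bibitem[PY]{PY} G. Pianigiani and J. Yorke, \emph{Expanding maps on sets which are almost invariant: decay and chaos}, Trans. Amer. Math. Soc. \textbf{252} (1979), 351--366.

\bibitem[PU]{PU} M. Pollicott and M. Urba\'nski, \emph{Open Conformal Systems and Perturbations of Transfer Operators}, Lecture Notes in Math. \textbf{2206}, Springer, 2017.

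\bibitem[Ru]{Ru} D. Ruelle, \emph{Structure and $f$-dependence of the a.c.i.m.\ for a unimodal map $f$ of Misiurewicz type}, Comm. Math. Phys. \textbf{287} (2009), 1039--1070; arXiv:0710.2015.

\bibitem[WY]{WY} Q. Wang and L.-S. Young, \emph{Nonuniformly expanding 1D maps}, Comm. Math. Phys. \textbf{264} (2006), 255--282.

\bibitem[Y]{Y} L.-S. Young, \emph{Statistical properties of dynamical systems with some hyperbolicity}, Ann. of Math. \textbf{147} (1998), 585--650.

\end{thebibliography}

\end{document}
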